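\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\title[Canonical maps of smooth hypersurfaces]{Canonical Maps of all smooth Hypersurfaces in Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degree of the canonical map of every smooth ample hypersurface $X$ in a complex Abelian variety $A$. If the polarization has Pfaffian $d\geq 2$, the canonical map is birational onto its image, except for three explicit families, with $d=2,3,4$, where it has degree $2$. In particular it is always birational for $d\geq 5$, and this bound is sharp in every dimension. Catanese and Cesarano had proved birationality for a general pair $(A,X)$.

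The result follows from a classification, for $\dim A\geq 3$, of all factorizations of the Gauss map of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A=V/\Lambda$ is a complex Abelian variety of dimension $g\geq 2$ and $X=\{\theta=0\}\subset A$ is a smooth ample hypersurface. We set $L:=\hol_A(X)$, and write $(d_1,\dots,d_g)$ for the type of $L$ and $d:=d_1\cdots d_g=h^0(L)$ for its Pfaffian.

The canonical bundle of $X$ is the restriction of $L$. So the canonical map $\Phi_X$ is an embedding whenever $L$ is very ample, for instance when $d_1\geq 3$, by Lefschetz' theorem. For small $d$ the theta functions alone are not enough, and one has to use the derivatives of $\theta$ as well. Their role is explained by the following well known fact (see \cite[Lemma 1.1]{CC}).

\begin{lemma}\label{canmap}
The space $H^0(X,K_X)$ has dimension $d+g-1$. It is the direct sum of $H^0(A,L)/\CC\theta$ and of the span of the derivatives $\partial_v\theta|_X$, $v\in V$.
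\end{lemma}

The derivatives define the Gauss map $\gamma:X\to P:=\PP^{g-1}$, which is finite because $K_X$ is ample. Hence $\Phi_X$ is a finite morphism through which $\gamma$ factors. For $d=1$ the two maps coincide and have degree $g!$.

For the type $(1,1,2)$, Catanese and Schreyer \cite{CS} found that $\Phi_X$ is birational in general, but has degree $2$ when $X$ is the pull-back of a Theta divisor. Catanese and Cesarano \cite[Theorem 1.2]{CC} then proved that, for every type with $d\geq 2$, the map $\Phi_X$ is birational if the pair $(A,X)$ is \emph{general}. A second proof was given by Catanese \cite{Ca}. Both proofs go by specialization, and they do not identify the pairs for which birationality fails. For $g=2$ these are the smooth hyperelliptic curves on Abelian surfaces, studied by Bor\'owka and Sankaran \cite{BS} and by Bor\'owka and Ortega \cite{BO}; the latter show that on a general surface the possible genera are $2,3,4,5$.

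We remove the generality assumption on both $A$ and $X$. To describe the exceptions, write an Abelian variety of type $(1,\dots,1,d)$ as $\CC^g/(\tau\ZZ^g+\mathrm{diag}(1,\dots,1,d)\ZZ^g)$, with its standard theta functions
\begin{equation}\label{basis}
\theta_j(z):=\sum_{l\in\ZZ^g+(0,\dots,0,j/d)}\exp(\pi i\,{}^tl\tau l+2\pi i\,{}^tlz),\qquad j\in\ZZ/d .
\end{equation}

\begin{thm}\label{main}
Let $X$ be any smooth ample hypersurface, with Pfaffian $d\geq2$, in any Abelian variety of dimension $g\geq 2$. Then $\Phi_X$ fails to be birational onto its image if and only if one of the following holds:
\begin{itemize}
\item[(I)] the type is $(1,\dots,1,2)$, and $X$ is the pull-back of a Theta divisor under an isogeny of degree $2$;
\item[(II)] the type is $(1,\dots,1,3)$, and $X$ is a translate of $\{\theta_1=\theta_{-1}\}$;
\item[(III)] the type is $(1,\dots,1,4)$, and $X$ is a translate of $\{\theta_1=\theta_{-1}\}$.
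\end{itemize}
In these cases $\Phi_X$ has degree $2$, and the normalization of its image is the quotient of $X$ by a reflection $z\mapsto b-z$. For each $g$, each of the three cases occurs on the general Abelian variety of the given type.
\end{thm}

\begin{cor}\label{count}
If $d\geq5$, or if the type is $(1,\dots,1,2,2)$, every smooth $X$ has birational canonical map. For $d=2,3,4$, a linear system $|L|$ has at most $6,9,4$ smooth members, respectively, whose canonical map is not birational.
\end{cor}

The proof in \cite{CC} rests on a theorem of Debarre (see \cite[Theorem 1.3]{CC}): for a general Theta divisor $\Theta$, the covering $\Theta/\pm1\to P$ has the full symmetric group as monodromy group. We replace it by a statement valid for every smooth $X$.

Let $\tX\subset V$ be the inverse image of $X$, and let $\Gamma$ be the group of \emph{homotheties} $z\mapsto\zeta z+b$ (with $\zeta\in\CC^*$, $b\in V$) which preserve $\tX$. It contains $\Lambda$ with finite index (see \ref{conclusion}), and it leaves the Gauss map of $\tX$ invariant.

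\begin{thm}\label{gauss}
Let $X$ be any smooth ample hypersurface in an Abelian variety of dimension $g\geq3$. Suppose that its Gauss map factors as
$$X\xrightarrow{\ \pi\ }\Sigma\xrightarrow{\ \psi\ }P,$$
with $\Sigma$ normal, $\pi$ and $\psi$ finite and surjective, and $\deg\psi>1$. Then $\Sigma=\tX/\Gamma'$ for a group $\Gamma'$ with $\Lambda\subset\Gamma'\subset\Gamma$.

In particular, the covering $\tX/\Gamma\to P$ has primitive monodromy group.
\end{thm}

The method is to sum differential forms over the fibres of $\pi$, as in Abel's theorem (see \cite{Gr}). We apply it to forms built from the second fundamental form of $X$.

Theorem \ref{gauss} is proved in Section 2, and the classification in Theorem \ref{main} in Section 3. The last section shows that the exceptions exist, and counts them. We do not treat the embedding problem raised in \cite{CC}.

\section{Proof of Theorem \ref{gauss}}

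Here is the plan of the argument.

Step 2.1 computes some spaces of twisted tensors on $X$.

Step 2.2 deduces identities among the second fundamental forms at the points of a fibre of $\pi$.

Step 2.3 shows that, if $\pi$ ramifies along a divisor, then a certain tensor $R$ is a multiple of a projector of rank at least $2$.

Step 2.4 moves towards the ramification divisor of $\psi$, and finds that the rank must be $1$. So $\pi$ is unramified in codimension $1$.

Step 2.5 shows that the fibres of such a map come from homotheties.

\subsection{Twisted symmetric differentials on $X$.}
Set $n:=g-1\geq2$. We view $P$ as the space of hyperplanes of $V$, with tautological sequence
$$0\to\sT\to V\otimes\hol_P\xrightarrow{\ \xi\ }\hol_P(1)\to0 .$$
Its pull-back under $\gamma$ is the normal sequence of $X$. Thus $T_X=\gamma^*\sT$, $\hol_X(1)=K_X$, and $\xi(v)=\partial_v\theta$. Since $T_P=\sT^*(1)$, the differential of $\gamma$ is a map
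$$S:T_X\to\Omega^1_X(1).$$
This is the second fundamental form, that is, the restriction to $T_X$ of the Hessian of $\theta$. In particular $S$ is symmetric.

By the Lefschetz hyperplane theorem, $\pi_1(X)=\Lambda$, $H^1(\hol_X)=H^1(\hol_A)$, and $H^0(\Omega^p_X)=\bigwedge^pV^*$ for $p<n$.

Write $\theta(x+\lambda)=c_\lambda e^{\ell_\lambda(x)}\theta(x)$ for $\lambda\in\Lambda$, with $\ell_\lambda\in V^*$. The coboundary of the sequence $0\to\hol_A\to L\to\hol_X(1)\to0$ sends $\xi(v)$ to the class of the cocycle $\lambda\mapsto\ell_\lambda(v)$. This is the isomorphism $V\cong H^1(\hol_A)$ defined by the polarization. Using the next coboundary as well, we identify
$$H^1(\hol_X)=V,\qquad H^1(\hol_X(1))=H^2(\hol_A)=\textstyle\bigwedge^2V .$$
Coboundaries are linear over $H^*(\hol_A)$. Therefore multiplication by $\xi(v)$, from the first space to the second, is $w\mapsto v\wedge w$ up to sign.

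For $k\geq1$ consider the exact sequence
\begin{equation}\label{Ek}
0\to\Sym^{k-1}V^*\otimes\hol_X\xrightarrow{\ \xi\ }\Sym^kV^*\otimes\hol_X(1)\to(\Sym^k\Omega_X^1)(1)\to0 .
\end{equation}
Let $E_k:=H^0((\Sym^k\Omega^1_X)(1))$, so that $E_0=H^0(K_X)$. The coboundary $\delta$ of \eqref{Ek} takes values in $\Sym^{k-1}V^*\otimes V$, the space of homogeneous polynomial maps $C:V\to V$ of degree $k-1$. By the above, its image is defined by $z\wedge C(z)=0$. So it consists of the maps $z\mapsto b(z)z$ with $b\in\Sym^{k-2}V^*$ (negative symmetric powers are zero).

The Hessian of $\theta$ lifts $S$ to a quadratic form on $V$. Translation by $\lambda$ changes this lift by $2\ell_\lambda(z)\xi(z)$. Hence $\delta(S)$ is a nonzero multiple of the identity of $V$. It follows that
\begin{equation}\label{sections}
E_k=\Sym^kV^*\cdot E_0+\Sym^{k-2}V^*\cdot S .
\end{equation}

\begin{lemma}\label{tensors}
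(a) If $S'\in E_2$ and $\delta(S')\neq0$, then $S'$ vanishes at only finitely many points.

(b) Let $F$ be a section of $T_X\otimes(\Sym^k\Omega^1_X)(1)$, with $k\geq 1$, viewed as a fibrewise polynomial map $T_X\to T_X(1)$. Then
$$F(v)=F_0(v)+f(v)\,v,$$
where $F_0$ is pulled back from $P$ and $f\in E_{k-1}$.
\end{lemma}

\begin{proof}
(a) Suppose that $S'$ vanishes on a curve, with normalization $Y$. The class $\delta(S')$ is a nonzero multiple of the identity. Pulling \eqref{Ek} back to $Y$, we see that $H^1(\hol_A)\to H^1(\hol_Y)$ is zero. This is impossible, as $Y\to A$ is not constant.

(b) View $F$ as an element of $V\otimes E_k$ with $\xi(F)=0$. By \eqref{sections} it is represented by $F_1+C\cdot S$, where
$$F_1\in V\otimes\Sym^kV^*\otimes E_0,\qquad C\in V\otimes\Sym^{k-2}V^* .$$
Twist \eqref{Ek} by $\hol_X(1)$ and apply its coboundary to the equation $\xi(F)=0$. We get $C(z)\wedge z=0$. So $C(z)=b(z)z$, and the term $C\cdot S$ has the form $f(v)v$. We may thus assume that $C=0$.

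The same twisted sequence now gives $\xi(F_1(z))=h(z)\xi(z)$ for some $h\in\Sym^{k-1}V^*\otimes E_0$. Hence
$$F_1(z)-h(z)z\in\Sym^kV^*\otimes H^0(T_X(1)).$$
Since $T_X(1)\cong\Omega_X^{n-1}$, the space $H^0(T_X(1))$ has dimension $\binom g2$. It is therefore spanned by the sections $\xi(v)w-\xi(w)v$, with $v,w\in V$, and these come from $P$.
\end{proof}

\subsection{Summing over the fibres of $\pi$.}
Let $m:=\deg\pi$, and let $x_1,\dots,x_m$ be the fibre over a general point of $\Sigma$. These points have the same image in $P$, hence the same tangent space $T\subset V$. After trivializing $\hol_P(1)$ at that image, their second fundamental forms become symmetric isomorphisms
$$S_i:T\to T^*,\qquad i=1,\dots,m.$$
The local isomorphism of $X$ over $\Sigma$ which takes $x_j$ to $x_i$ has differential $S_i^{-1}S_j$.

Let $Z$ be the normalization of the union of the $n$-dimensional components of $X\times_\Sigma X$, with its finite projections $p_1,p_2:Z\to X$. Let $\omega$ be a holomorphic $1$-form on $X$ with values in a vector bundle pulled back from $P$. Then
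$$\omega^\natural(x_j):=\sum_i\omega(x_i)\circ S_i^{-1}S_j$$
defines a holomorphic form of the same kind on all of $X$. Indeed, $\omega^\natural$ is the trace of $p_2^*\omega$ under $p_1$. Outside a subset of codimension $2$ in $X$, the map $p_1$ is a finite map of manifolds, so the trace is holomorphic there. It extends by Hartogs' theorem.

We attach three objects to the fibre:
\begin{itemize}
\item the span $W\subset\Sym^2T^*$ of the differences $S_i-S_j$;
\item the map $B_s:=\sum_is(x_i)S_i^{-1}:T^*\to T$, for each $s\in E_0$;
\item the tensor $R:=\sum_iS_i\otimes S_i^{-1}\in\Sym^2T^*\otimes\Sym^2T$.
\end{itemize}
We regard $R$ both as an endomorphism of $\Sym^2T^*$ and as a family of maps $R_v:T^*\to T$, for $v\in T$:
$$R(Q):=\sum_i\tr(S_i^{-1}Q)\,S_i,\qquad R_v:=\sum_iS_i(v,v)\,S_i^{-1}.$$

\begin{lemma}\label{identities}
There are constants $c_0,c\in\CC$ and an element $q\in\Sym^2V^*\otimes E_0$ such that, on a general fibre, the following hold.

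(a) $\sum_iS_i^{-1}=c_0S_j^{-1}$ for all $j$.

(b) $B_s\Delta$ is a scalar endomorphism of $T$, for all $s\in E_0$ and $\Delta\in W$.

(c) For all $j$ and all $v\in T$ we have, with $F_0$ independent of $j$,
$$R_vS_jv=F_0(v)+\big(cS_j(v,v)+q(x_j)(v,v)\big)\,v .$$
\end{lemma}

\begin{proof}
Regard $\Id$ as a $1$-form with values in $T_X=\gamma^*\sT$.

(a) An endomorphism of $T_X$ induces an endomorphism of $H^0(\Omega_X^1)=V^*$, which preserves the conormal line at each point of $X$. As $\gamma$ is surjective, it is a scalar. Apply this to $\Id^\natural$.

(b) The value of $(s\cdot\Id)^\natural$ at $x_j$ is $B_sS_j$. Apply Lemma \ref{tensors}(b) with $k=1$, and take differences.

(c) Symmetrizing $(S\otimes\Id)^\natural$ gives a section of $T_X\otimes(\Sym^3\Omega_X^1)(1)$, whose value at $x_j$ is $v\mapsto R_vS_jv$. Apply Lemma \ref{tensors}(b) with $k=3$, and write $f=cS+q$ by \eqref{sections}.
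\end{proof}

\subsection{If $\pi$ ramifies along a divisor, then $R$ has rank at least $2$.}

\begin{lemma}\label{ramified}
Suppose that $\pi$ ramifies along a divisor. Then, on a general fibre,
$$\sum_iS_i^{-1}=0,\qquad\dim W\geq2,\qquad B_s=0\ \text{ for all }s\in E_0 .$$
\end{lemma}

\begin{proof}
Near a general point of this divisor, $\pi$ is a cyclic covering. Let $\rho\neq\Id$ be a local deck transformation; it fixes the divisor pointwise. We note that
\begin{equation}\label{deck}
S(\rho(x))\neq S(x)\quad\text{for general }x .
\end{equation}
Otherwise $d\rho$ would be the identity of $T\subset V$ at all points. Then $\rho$ would be a translation with a fixed point, hence the identity.

So the $S_j$ are not all equal. Lemma \ref{identities}(a) forces $c_0=0$, which is the first assertion.

It follows that $\eta^\natural=0$ for every $\eta\in H^0(\Omega_X^1)=V^*$. We deduce that $H^1(\hol_\Sigma)=0$. Indeed, otherwise the normal projective variety $\Sigma$ would have a nonconstant morphism to an Abelian variety, the dual of $\mathrm{Pic}^0(\Sigma)$. This would give a form $\eta\neq0$ on $X$ with $\eta^\natural=m\eta$.

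The average $\overline S:=\frac1m\sum_iS_i$ is a regular section of $\psi^*((\Sym^2\sT^*)(1))$, because $\Sigma$ is normal. The sequence \eqref{Ek} is pulled back from $\Sigma$, so $\delta(\pi^*\overline S)=0$. By Lemma \ref{tensors}(a), the section $S':=S-\pi^*\overline S$ has finitely many zeros.

Suppose that $\dim W\leq1$. The forms $S'(x_i)$ lie in $W$, so they are proportional. The ratio $p_2^*S'/p_1^*S'$ is then a function on $Z$, regular outside a finite set. Since $Z$ is normal and projective of dimension $n\geq2$, this function is constant on each component. On the component containing the graph of $\rho$ the constant is $1$, as one sees at a fixed point of $\rho$ where $S'\neq0$. This contradicts \eqref{deck}. Hence $\dim W\geq2$.

By Lemma \ref{identities}(b), if $B_s\Delta\neq0$ for some $\Delta\in W$, then $B_s$ is invertible and $W=\CC B_s^{-1}$. We have just excluded this, so $B_s\Delta=0$ for all $\Delta\in W$.

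Finally, the elements of $W$ have no common kernel. Indeed, if $w=S_iv$ is independent of $i$, then $mv=\sum_iS_i^{-1}w=0$. As these elements are symmetric, their images span $T^*$. Therefore $B_s=0$.
\end{proof}

\begin{lemma}\label{projector}
Suppose that $\pi$ ramifies along a divisor, and set $\mu:=c(n+2)-2m$. Then $c\neq0$ and $\mu\neq0$. On a general fibre we have $\rk R\geq2$ and
\begin{gather}
R_v\Delta v=c\,\Delta(v,v)\,v\quad\text{for all }v\in T,\ Q\in\Sym^2T^*,\text{ where }\Delta=R(Q),\label{star}\\
R^2=\mu R,\qquad\tr R=mn.\label{proj}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the identity of Lemma \ref{identities}(c) by $\tr(S_j^{-1}Q)$ and sum over $j$. The terms involving $F_0$ and $q$ disappear, by Lemma \ref{ramified}. What remains is \eqref{star}.

Both sides of \eqref{star} are cubic vector fields on $T$, and we take their divergence. The divergence of $v\mapsto S_i(v,v)S_i^{-1}\Delta v$ is
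$$2\Delta(v,v)+\tr(S_i^{-1}\Delta)\,S_i(v,v).$$
We obtain $2m\Delta+R(\Delta)=c(n+2)\Delta$, that is, $R^2=\mu R$. Moreover $\tr R=\sum_i\tr(S_i^{-1}S_i)=mn$. So $\mu\cdot\rk R=mn$. In particular $\mu$ is a positive rational number, and hence so is $c$.

Suppose that $R$ has rank $1$, say $R=\Delta_0\otimes C$ with $C\in\Sym^2T$. Then \eqref{star} gives $C\Delta_0=c\Id$, so $C$ is invertible. For $\Delta\in W$, Lemma \ref{identities}(c) shows that $\Delta_0(v,v)\,C\Delta v$ is a multiple of $v$ for all $v$. So $C\Delta$ is a scalar, and $W\subset\CC C^{-1}$. This contradicts Lemma \ref{ramified}.
\end{proof}

\subsection{The ramification of $\psi$ forces $\pi$ to be unramified in codimension $1$.}
Given a basis $e_1,\dots,e_n$ of $T$, we write
$$R_{ab}^{\alpha\beta}=\sum_i(S_i)_{ab}(S_i^{-1})^{\alpha\beta}$$
for the components of $R$. We call a tensor \emph{split} if its components vanish whenever exactly one of $a,b$ equals $1$, and whenever exactly one of $\alpha,\beta$ equals $1$.

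\begin{lemma}\label{limit}
There is a sequence of general points of $\Sigma$, with bases of the corresponding spaces $T$, along which the components of $R$ converge to those of a split tensor $R^0$.
\end{lemma}

\begin{proof}
Since $\deg\psi>1$ and $P$ is simply connected, purity of the branch locus shows that $\psi$ ramifies along a prime divisor, with some index $e\geq2$. Let $y$ be a general point of this divisor.

Choose coordinates $u_1=t,u_2,\dots,u_n$ on $P$ at $\psi(y)$ in which the branch locus of $\gamma$ is $\{t=0\}$. Then $(t^{1/e},u_2,\dots,u_n)$ are coordinates on $\Sigma$ at $y$. At each point of $\pi^{-1}(y)$ we have coordinates $(w,u_2,\dots,u_n)$ on $X$ with $w^k=t$. Here $k$ is a multiple of $e$, which may depend on the point.

Trivialize $\hol_P(1)$, so that $\xi$ becomes a function of $u$ with values in $V^*$. The restrictions of the $\partial\xi/\partial u_\alpha$ form a frame of $\sT^*$. Let $e_1,\dots,e_n$ be the dual frame. If $x$ denotes the local inclusion of $X$ in $V$, the matrix of $S^{-1}=(d\gamma)^{-1}$ is
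$$G^{\alpha\beta}=\Big\langle\frac{\partial x}{\partial u_\alpha},\frac{\partial\xi}{\partial u_\beta}\Big\rangle .$$
Its rows with $\alpha\geq2$ are holomorphic on $X$. Since $G$ is symmetric, all its entries except $G^{11}$ are holomorphic.

Multiplying the first row by $dt/dw=kw^{k-1}$ gives an invertible holomorphic matrix, because $x$ is an immersion. So $G^{11}=O(w^{1-k})$ and $(\det G)^{-1}=O(w^{k-1})$. Cramer's rule now yields
$$S_{1b}=O(w^{k-1})\quad\text{for all }b,$$
since the relevant cofactors do not involve $G^{11}$. All entries of $S$ are holomorphic.

Put $\epsilon:=|t|^{(1-1/e)/2}$, so that $|w|^{k-1}\leq\epsilon^2$ for $|t|<1$. Summing over the fibre gives these bounds for $R_{ab}^{\alpha\beta}$:
$$\begin{array}{c|cc}
&(\alpha,\beta)\neq(1,1)&(\alpha,\beta)=(1,1)\\ \hline
1\notin\{a,b\}&O(1)&O(\epsilon^{-2})\\
1\in\{a,b\}&O(\epsilon^2)&O(1)
\end{array}$$
Only the upper right entry needs comment. Each summand is $O(|t|^{1/k-1})$, so the sum is $o(|t|^{-1})$. But the sum is a meromorphic function of $(t^{1/e},u_2,\dots,u_n)$, with poles only along $t=0$. Hence it is $O(|t|^{1/e-1})=O(\epsilon^{-2})$.

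Now replace $e_1$ by $e_1/\epsilon$. A component in which $r$ lower indices and $r'$ upper indices equal $1$ is multiplied by $\epsilon^{r'-r}$. The bounds become
$$\begin{array}{c|ccc}
&r'=0&r'=1&r'=2\\ \hline
r=0&O(1)&O(\epsilon)&O(1)\\
r=1&O(\epsilon)&O(\epsilon^2)&O(\epsilon)\\
r=2&O(1)&O(\epsilon)&O(1)
\end{array}$$
Take general points tending to $y$, and pass to a subsequence along which all components converge. The limit is split.
\end{proof}

\begin{prop}\label{quasietale}
The map $\pi$ is unramified in codimension $1$.
\end{prop}

\begin{proof}
Suppose not, so that Lemma \ref{projector} applies. The conditions \eqref{star} and \eqref{proj} are closed and do not depend on the basis, and $c,\mu$ are constants. So they hold for the tensor $R^0$ of Lemma \ref{limit}. By \eqref{proj},
$$\rk R^0=mn/\mu=\rk R\geq2 .$$
Let $\Delta$ be in the image of $R^0$. As $R^0$ is split, the first component of \eqref{star} reads
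$$(R^0_v)^{11}\,\Delta_{11}\,v_1=c\,\Delta(v,v)\,v_1 .$$
Since $c\neq0$, the form $\Delta$ is a multiple of the quadratic form $v\mapsto(R_v^0)^{11}$. So $\rk R^0\leq1$, a contradiction.
\end{proof}

\subsection{The fibres of $\pi$ come from homotheties.}\label{conclusion}
We first describe $\Gamma$. As $X$ is ample, the translations in $\Gamma$ form a lattice $\Lambda'\supset\Lambda$. The linear part $\zeta$ of an element of $\Gamma$ satisfies $\zeta\Lambda'=\Lambda'$. Looking at determinant and trace on $\Lambda'$, we see that $|\zeta|=1$ and that $\zeta+\bar\zeta$ is a rational algebraic integer. So $\zeta$ is a root of unity of order $1,2,3,4$ or $6$. In particular $\Lambda$ has finite index in $\Gamma$.

Let $Z_1$ be a component of $Z$. By Proposition \ref{quasietale}, the map $p_1:Z_1\to X$ is unramified in codimension $1$. It is therefore \'etale, by purity. Since $\pi_1(X)=\Lambda$, the manifold $\tX$ is the universal cover of $X$, and $Z_1=\tX/\Lambda_1$ for a sublattice $\Lambda_1\subset\Lambda$ of finite index.

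Thus $Z_1$ is a smooth ample hypersurface in $V/\Lambda_1$, which is its Albanese variety. So $p_2$ is induced by an affine map $h:V\to V$. The linear part of $h$ maps the general hyperplane $T$ of $V$ isomorphically onto itself. Hence it is a nonzero scalar. As $\tX$ is irreducible and $h(\tX)\subset\tX$, we get $h\in\Gamma$.

Let $\Gamma'\supset\Lambda$ be the group of all elements of $\Gamma$ which leave the map $\tX\to\Sigma$ invariant. We have shown that it acts transitively on the general fibre of this map. The finite map $\tX/\Gamma'\to\Sigma$ is then birational, hence an isomorphism because $\Sigma$ is normal.

Finally, suppose that the monodromy of $\tX/\Gamma\to P$ were imprimitive. There would be a field strictly between the two function fields. The normalization $\Sigma$ of $P$ in this field would contradict what we have just proved. \qed

\section{Proof of the main theorem \ref{main}}

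Assume that $d\geq2$. In this section we prove all of Theorem \ref{main} except its last sentence, which is Proposition \ref{smooth} below.

\subsection{A canonical map which is not birational is a cyclic quotient.}
Let $\Sigma$ be the normalization of $\Phi_X(X)$, and suppose that $m:=\deg\Phi_X>1$.

If $g=2$, then $X$ is a hyperelliptic curve, with involution $\sigma$. The map $x\mapsto x+\sigma(x)$ factors through $\PP^1$, so it is constant. Hence $\sigma$ is induced by a reflection of $A$.

Let $g\geq3$. By Lemma \ref{canmap}, $\gamma$ factors through a finite map $\psi:\Sigma\to P$, and $h^0(\psi^*\hol_P(1))=d+g-1>g$. So $\deg\psi>1$, and Theorem \ref{gauss} gives $\Sigma=\tX/\Gamma'$.

We exclude translations as in \cite[Lemma 2.1]{CC}. Suppose that $\Gamma'$ contains a translation which has order $k$ on $A$. It acts on $H^0(K_X)$ by a scalar, and this scalar is $1$, because the $(g-1)$-forms of $A$ are invariant. The quotient of $X$ by this translation therefore has the same geometric genus as $X$. But it is a smooth ample hypersurface with Pfaffian $d/k$. Lemma \ref{canmap} gives $k=1$.

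So $\Lambda$ is the subgroup of translations of $\Gamma'$, and $\Gamma'/\Lambda$ is a cyclic group of automorphisms of $A$. For all $g\geq2$ we conclude that, for a suitable origin,
$$\Sigma=X/\langle\sigma\rangle,\qquad\sigma(z)=\zeta z,$$
where $\zeta$ is a root of unity of order $m\in\{2,3,4,6\}$.

\subsection{A trace computation leaves only reflections, and $d\leq4$.}
Let $\sigma(z)=\zeta z$, with $\zeta\neq1$, be any automorphism of $A$ which preserves $X$. It acts on $H:=H^0(\hol_A(X))$, viewed as a space of rational functions containing the constants. Let $t$ be the trace of $\sigma^*$ on $H$. We compute $t$ in three ways.

First, the residue sequence
$$0\to(H/\CC)\otimes H^0(\Omega_A^g)\to H^0(K_X)\to H^1(\Omega_A^g)\to0$$
is equivariant. The map $\sigma^*$ acts by $\zeta^g$ on $H^0(\Omega^g_A)$ and by $\zeta^{g-1}$ on $H^1(\Omega_A^g)$. Therefore
\begin{equation}\label{criterion}
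\Phi_X\circ\sigma=\Phi_X\iff\sigma^*=\bar\zeta\ \text{ on }H/\CC .
\end{equation}
When this holds, $t=1+(d-1)\bar\zeta$.

Second, let $K:=K(L)\cong(\bigoplus_i\ZZ/d_i)^2$ be the group of translations preserving $L$, and let $K^\sigma$ be the subgroup fixed by $\sigma$. We use a standard argument from the theory of the Weil representation (compare \cite{Ho}). The theta group acts irreducibly on $H$, and lifts $U_k$ of the elements $k\in K$ form a basis of $\End(H)$ (see \cite[Chapter 6]{BL}). Conjugation by $\sigma^*$ permutes the lines $\CC U_k$. It fixes those with $k\in K^\sigma$, and acts on them through a character of $K^\sigma$. Its trace is $|t|^2$, so
\begin{equation}\label{weil}
t=0\qquad\text{or}\qquad|t|^2=|K^\sigma| .
\end{equation}

Third, $\sigma$ has $N:=|1-\zeta|^{2g}$ fixed points on $A$. Say that $N_1$ of them lie on $X$ and $N_0$ do not. Since $X$ is smooth, $\sigma^*$ acts on the fibre of $\hol_A(X)$ by $\bar\zeta$ at the former and by $1$ at the latter. The higher cohomology of $L$ vanishes, so the holomorphic Lefschetz formula \cite{AB} gives
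\begin{equation}\label{lefschetz}
|t|^2=\frac{|N_0+N_1\bar\zeta|^2}{N},\qquad N_0+N_1=N .
\end{equation}

Assume now that $\Phi_X\circ\sigma=\Phi_X$.

\begin{itemize}
\item If $\zeta$ has order $3$, then $K^\sigma$ is a $3$-group. The integer $|t|^2=d^2-3d+3$ is not divisible by $9$, so $|t|^2\leq3$ by \eqref{weil}. But \eqref{lefschetz} gives $|t|^2\geq N/4=3^g/4$. This is impossible for $g\geq3$.

\item If $\zeta$ has order $4$, then $K^\sigma$ is a $2$-group. The integer $|t|^2=1+(d-1)^2$ is not divisible by $4$, so $|t|^2\leq2$. But \eqref{lefschetz} gives $|t|^2\geq N/2=2^{g-1}$. This is impossible for $g\geq3$.

\item If $\zeta$ has order $6$, the first case applies to $\sigma^2$.
\end{itemize}

Hence a canonical map which is not birational has degree $2$, with $\zeta=-1$ and $t=2-d$. Let $r$ be the number of even $d_i$, so that $|K^\sigma|=4^r$. By \eqref{weil}, either $d=2$ or $d-2=2^r$. In the second case $r\leq1$, since $2^r$ divides $d$. Thus $(d,r)=(3,0)$ or $(4,1)$. In all cases the type is $(1,\dots,1,d)$ with $d\in\{2,3,4\}$.

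\subsection{Identification of the exceptional hypersurfaces.}\label{identify}
Consider one of these three types. After translating $X$, we may assume that the functions \eqref{basis} form a basis of $H^0(L)$. Let $\omega:=e^{2\pi i/d}$. The reflection $-1$ acts by $\theta_j\mapsto\theta_{-j}$. Up to scalars, the element $(a,b)$ of $K\cong(\ZZ/d)^2$ acts by $\theta_j\mapsto\omega^{aj}\theta_{j+b}$.

The reflections preserving $L$ are the maps $z\mapsto k-z$ with $k\in K$. By the previous two steps and \eqref{criterion}, the map $\Phi_X$ fails to be birational if and only if \emph{$\theta$ spans a whole eigenspace of one of these reflections}.

If $d=2$, then $-1$ acts trivially on $|L|$. The condition says that $X$ is invariant under a nonzero element of $K$. Equivalently, $X$ descends under an isogeny of degree $2$ to a divisor with Pfaffian $1$. This is case (I).

If $d=3$ or $4$, a reflection with a one-dimensional eigenspace has nonzero trace. We claim that $k\in2K$. For $d=3$ this is clear, as $2K=K$. For $d=4$, the operator $\theta_j\mapsto\omega^{aj}\theta_{b-j}$ has trace $\sum_{2j=b}\omega^{aj}$, which vanishes unless $a$ and $b$ are both even.

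The reflection is therefore conjugate to $-1$ by a translation in $K$. The only one-dimensional eigenspace of $-1$ is spanned by $\theta_1-\theta_{-1}$. This gives exactly the cases (II) and (III). \qed

\section{Remarks on the exceptional cases}

It remains to see that the divisors in (I), (II), (III) can be smooth. This follows from the heat equation argument of Andreotti and Mayer \cite{AM}.

\begin{prop}\label{smooth}
Fix constants $c_j$, not all zero. For general $\tau$, the divisor of $\theta=\sum_jc_j\theta_j$ is smooth. In particular this holds for $\theta_0$ when $d=2$, and for $\theta_1-\theta_{-1}$ when $d=3,4$.
\end{prop}

\begin{proof}
Otherwise, over some open set of the Siegel space, there is a singular point $x(\tau)$ depending holomorphically on $\tau$, of constant multiplicity $k\geq2$. Let $D$ be any partial derivative of order $k-2$ in the variables $z$. Then $D\theta$ and its first derivatives in $z$ vanish at $x(\tau)$.

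Differentiate $D\theta(x(\tau),\tau)=0$ with respect to $\tau_{ab}$. Since the $\theta_j$ all satisfy the heat equation, we get $\partial_a\partial_bD\theta(x(\tau),\tau)=0$. So the multiplicity is larger than $k$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}. By \ref{identify}, the exceptional members of $|L|$ are the smooth ones among the divisors of
\begin{align*}
d=2:&\qquad\theta_0,\quad\theta_1,\quad\theta_0\pm\theta_1,\quad\theta_0\pm i\theta_1;\\
d=3:&\qquad\theta_j-\omega^a\theta_{j+1}\qquad(a,j\in\ZZ/3);\\
d=4:&\qquad\theta_0\pm\theta_2,\quad\theta_1\pm\theta_3 .
\end{align*}
This proves Corollary \ref{count}.

We note finally that Theorem \ref{gauss} needs the smoothness of $X$. The Theta divisor of a general hyperelliptic Jacobian of dimension $g\geq4$ is singular, and for it $\Gamma/\Lambda=\{\pm1\}$. Its Gauss map has degree $2^{g-1}$ and factors rationally through a double covering of $P$, as shown in \cite{Ca}. That double covering is not a quotient by homotheties.

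\end{document}
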